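\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\diag}{diag}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{cor}{Corollary}

\title[Completions of Monge--Amp\`ere metrics]{A sharp criterion for the completion of a Monge--Amp\`ere metric on the boundary of a simplex to be a sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Optimal transport between symmetric measures on the boundaries of a simplex and its dual defines a Hessian metric away from a set of codimension two. Andreasson, Hultgren, Jonsson, Mazzon and McCleerey expected its completion to be the original sphere, and proved this in dimension two. We show that in every higher dimension, this holds for all positive densities with modulus of continuity $\omega$ if and only if $\int_0^1\omega(r)^2\,dr/r<\infty$. When the integral converges, we determine the distance up to a bounded factor. When it diverges, the whole singular set generically collapses to a point. The positive result rests on an estimate for optimal transport between arbitrary bounded convex domains, proved with a parabolic flow.
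\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}
The conjectures of Kontsevich--Soibelman and Gross--Wilson~\cite{KS06,GW00} describe limits of maximally degenerating Calabi--Yau hypersurfaces as spheres whose metric is, outside codimension two, the Hessian of a solution to a real Monge--Amp\`ere equation. Following Yang Li's work on the Fermat family~\cite{Li22}, this equation was solved on the boundary of a simplex in~\cite{HJMM24}, and the regularity of the solution was established in~\cite{AH23,AHJMM}. The resulting Riemannian metric is incomplete, and completing it might identify distinct points of the singular set. Our purpose is to find the exact regularity of the data that prevents this.

Let $d\ge2$, let $\Delta\subset\R^{d+1}$ be a simplex with barycenter $0$, and let $A$ and $B$ be the boundaries of $\Delta$ and of its polar. They carry affine structures on open subsets $A_{\reg}$ and $B_{\reg}$, whose complements $A_{\sing}$ and $B_{\sing}$ have codimension two. The group $G$ of permutations of the vertices acts on both, and \emph{symmetric} means $G$-invariant. Write $\mu_A$, $\mu_B$ for the Lebesgue probability measures. We call a pair of symmetric probability measures $\mu=f\mu_A$, $\nu=g\mu_B$ \emph{admissible} if they are doubling and $f$, $g$ are smooth and positive on the regular loci. Doubling is automatic when $\log f$ and $\log g$ are bounded.

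An admissible pair determines a potential $\phi$ on $A$, whose c-gradient $\partial^c\phi\colon A\to B$ is a homeomorphism transporting $\mu$ to $\nu$, and whose Hessian is a Riemannian metric $g_\phi$ on $A_{\reg}$, with distance $d_\phi$. By~\cite[Theorem~C]{AHJMM}, the identity of $A_{\reg}$ extends to a continuous surjection
\[
\chi_A\colon A\to\overline{(A_{\reg},d_\phi)}
\]
with connected fibers. In particular, $d_\phi$ extends to a continuous pseudometric on $A$. There is a similar map $\chi_B$. The authors of~\cite{AHJMM} prove that these maps are homeomorphisms when $d\le2$, and expect the same in general. For $d=3$, they point out that their method leaves open whether $\chi_A(A_{\sing})$ is a single point~\cite[Remark~4.4]{AHJMM}.

It turns out that both possibilities occur. By a \emph{modulus} we mean a continuous, concave, nondecreasing function $\omega\colon[0,\infty)\to[0,\infty)$ vanishing exactly at $0$, and we put
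\[
\|F\|_\omega:=\sup|F|+\sup_{x\ne x'}\frac{|F(x)-F(x')|}{\omega(|x-x'|)}.
\]
A modulus is \emph{square-Dini} if
\begin{equation}\tag{$\star$}
\int_0^1\omega(r)^2\,\frac{dr}r<\infty,
\end{equation}
and a function $F$ is square-Dini if $\|F\|_\omega<\infty$ for some such $\omega$. H\"older and Dini functions qualify. A modulus that behaves like $|\log r|^{-p}$ is square-Dini exactly when $p>1/2$.

Consider the points $m\in A$ such that $\log f$ is square-Dini near $m$ and $\log g$ is square-Dini near $\partial^c\phi(m)$, both viewed as functions on the regular loci. The remaining points form a closed symmetric set $Z(\mu,\nu)\subset A_{\sing}$. We compare $d_\phi$ with the explicit quantity
\[
\rho_\phi(m,m'):=\langle m-m',\partial^c\phi(m)-\partial^c\phi(m')\rangle^{1/2}.
\]

\begin{thmA}
Let $(\mu,\nu)$ be admissible. Then $d_\phi\le C\rho_\phi$ on $A\times A$ for some $C$, and for each compact set $K\subset A\setminus Z(\mu,\nu)$ there is $c>0$ such that
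\[
d_\phi(m,m')\ge c\,\rho_\phi(m,m')\qquad\text{for all $m\in K$, $m'\in A$}.
\]
Thus any fiber of $\chi_A$ with more than one point lies in a connected component of $Z(\mu,\nu)$, and $\chi_A$, $\chi_B$ are homeomorphisms whenever $Z(\mu,\nu)$ is totally disconnected. If $\log f$ and $\log g$ are square-Dini, then $d_\phi$ is comparable to $\rho_\phi$, and $\chi_A$, $\chi_B$ are bi-H\"older homeomorphisms.
\end{thmA}

This covers, in all dimensions, the Lebesgue measures and the densities that are smooth and positive on each closed facet. It also contains the case $d=2$, where $A_{\sing}$ is finite. The next result shows that neither~($\star$) nor total disconnectedness can be weakened. Let $\cD_\omega$ be the set of symmetric probability densities $f\colon A\to\R_{>0}$ that are smooth on $A_{\reg}$ and satisfy $\|f\|_\omega<\infty$. With the topology defined by $\|\cdot\|_\omega$ and by smooth convergence on compact subsets of $A_{\reg}$, it is a Baire space.

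\begin{thmB}
Let $d\ge3$, let $\omega$ be a modulus violating~($\star$), and take $\nu=\mu_B$.
\begin{itemize}
\item[(i)] For any closed symmetric set $Z\subset A_{\sing}$ and any $\e>0$, there is $f\in\cD_\omega$ with $\|f-1\|_\omega<\e$ such that the fibers of $\chi_A$ are exactly the connected components of $Z$ and the points of $A\setminus Z$.
\item[(ii)] The densities for which $\chi_A(A_{\sing})$ is a single point form a dense $G_\delta$ subset of $\cD_\omega$. For them, the completion has Betti number $b_{d-1}=d^2+d-1$.
\end{itemize}
\end{thmB}

So the expectation in~\cite{AHJMM} fails if one only assumes the densities to be smooth on the regular loci and bounded away from zero and infinity. Together, the two theorems give the criterion in the title.

\begin{cor}
For $d\ge3$ and a modulus $\omega$, the following are equivalent:
\begin{itemize}
\item[(a)] $\omega$ is square-Dini;
\item[(b)] $\chi_A$ is a homeomorphism for all admissible pairs with $\|\log f\|_\omega+\|\log g\|_\omega<\infty$;
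\item[(c)] for all these pairs, the completion of $(A_{\reg},d_\phi)$ has the homology of a $d$-sphere.
\end{itemize}
\end{cor}

The regularity theory of Caffarelli~\cite{Caf92} used in~\cite{AHJMM} has since been sharpened by Collins and Tong~\cite{CT25}, who obtain global $C^{1,1-\e}$ and $W^{2,p}$ estimates on convex domains for Dini densities; see also~\cite{CFT26}. However, the example in~\cite[Appendix~A]{AHJMM} shows that H\"older bounds on a gradient and its inverse do not bound lengths from below, however close the exponents are to $1$. Moreover, $C^{1,1}$ regularity fails even for Lebesgue measure~\cite{JMPS23}. We therefore estimate distances directly. For a differentiable convex function $u$, set
\[
\rho_u(x,x'):=\big((x-x')\cdot(Du(x)-Du(x'))\big)^{1/2}.
\]
The following result requires no symmetry, and no smoothness of the domains or densities.

\begin{thmC}
Let $f\,dx$ and $g\,dy$ be doubling probability measures on bounded convex domains $U,V\subset\R^d$, and let $u$ be the convex potential of the optimal map between them. Let $x_0\in\overline U$, and assume that $\log f$ is square-Dini near $x_0$ and $\log g$ is square-Dini near $Du(x_0)$. Then there are a neighborhood $W$ of $x_0$ in $\overline U$ and a constant $C$ such that
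\[
\rho_u(x_1,x_k)\le C\sum_{i=1}^{k-1}\rho_u(x_i,x_{i+1})
\]
for all $k\ge2$, $x_1\in W$ and $x_2,\dots,x_k\in\overline U$.
\end{thmC}

In the picture of Kim, McCann and Warren~\cite{KMW10}, the graph of $Du$ is spacelike for the form $dx\cdot dy$, and $\rho_u$ is its extrinsic distance. Comparisons between extrinsic and intrinsic distances of spacelike graphs go back to Cheng and Yau~\cite{CY76}. To prove Theorem~C, we deform $u$ by the parabolic Monge--Amp\`ere flow~\cite{Sch02,Kit12} and solve a heat equation backwards along it. This yields Lipschitz functions for the initial metric that separate points. Their Lipschitz constants are governed by $\int\sup|\nabla\partial_tu|^2\,dt$, which is where the square in~($\star$) comes from.

Several ingredients have precedents. The Bochner formulas are parabolic relatives of those in~\cite{Cal58,Kol14}, and we use them much as one does for super Ricci flows~\cite{MT10}. A similar boundary computation appears in~\cite{AK20}, and our barrier is the function underlying the monotonicity formula in~\cite{CT25}. The construction for Theorem~B is modeled on the Beurling--Ahlfors extension~\cite{BA56} and on the classical role of~($\star$) as the threshold for absolute continuity of almost symmetric measures on the line~\cite{Car67,Kah69}.

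\bigskip
Section~\ref{sec:setup} collects background and some estimates for doubling measures. Theorems~C, A and~B are proved, in this order, in Sections~\ref{sec:flow}, \ref{sec:dist} and~\ref{sec:collapse}. Two one-variable lemmas are deferred to Appendix~\ref{app:lac}.

\section{Setup}\label{sec:setup}
A finite, nonzero, absolutely continuous measure $\mu$ on a bounded convex domain $U\subset\R^d$ is \emph{doubling}, with constant $C_0$, if
\begin{equation}\label{eq:doub}
\mu(\Omega)\le C_0\,\mu\big(\tfrac12(x+\Omega)\big)
\end{equation}
for every open convex set $\Omega\subset U$, where $x$ is the barycenter of $\Omega$.

After enlarging $C_0$ in a way that depends only on $d$ and $C_0$, inequality~\eqref{eq:doub} holds for every $x\in\overline\Omega$, and we use it in this form. Indeed, by John's lemma we may assume that $\Omega$ has barycenter $0$ and $B_1\subset\Omega\subset B_R$, with $R=R(d)$. Iterating the definition gives $\mu(\Omega)\le C\mu(B_{1/8})$. For $s,s'\in[0,1/2]$ with $|s-s'|\le1/(8R)$ we have $B_{1/8}(s'x)\subset B_{1/4}(sx)\subset\Omega$, so $\mu(B_{1/8}(s'x))\le C_0\mu(B_{1/8}(sx))$. A bounded number of such steps leads to $B_{1/8}(x/2)\subset\frac12(x+\Omega)$. In particular, $\mu$ charges all nonempty open subsets of $U$.

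\begin{thm}[\cite{Bre91,Caf92,JS22,Caf96,Urb97}]\label{thm:caf}
Let $\mu$, $\nu$ be doubling probability measures on bounded convex domains $U$, $V$. Up to a constant, there is a unique convex function $u$ on $U$ with $(Du)_*\mu=\nu$. Its gradient extends to a homeomorphism $\overline U\to\overline V$, and $\rho_u(x,x')\ge c|x-x'|^p$ for some $c,p>0$. If the domains are smooth and uniformly convex, and the densities are smooth and positive on their closures, then $u\in C^\infty(\overline U)$ and $D^2u>0$ on $\overline U$.
\end{thm}

If $u$ is smooth in $U$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
\text{length of $[x,x']$ for the metric $D^2u$}\ \le\ \rho_u(x,x').
\end{equation}
Put $E_u(x,x'):=u(x)-u(x')-Du(x')\cdot(x-x')$, so that $\rho_u(x,x')^2=E_u(x,x')+E_u(x',x)$. The next lemma is a version of the engulfing property of~\cite{Caf92,JS22}, in a form familiar from~\cite{FM04}. Since the dependence of the constants matters to us, we give a proof, following the method of the first two papers.

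\begin{lem}\label{lem:eng}
Let $u\in C^1(\overline U)$ be strictly convex, and suppose $Du\colon U\to V$ is a homeomorphism of bounded convex domains taking $\mu$ to $\nu$, both doubling with constant $C_0$. There is $N=N(d,C_0)\ge2$ such that, on $\overline U$,
\begin{gather}
\rho_u(x,x')^2\le NE_u(x,x'),\label{eq:sym}\\
\rho_u(x_1,x_2)^2\le2N\big(\rho_u(x_1,x)^2+\rho_u(x_2,x)^2\big),\label{eq:tri}\\
|x-x'|+|Du(x)-Du(x')|\le C\rho_u(x,x')^{2/N}.\label{eq:hol}
\end{gather}
Here $C$ depends only on $N$, an upper bound for the diameters of $U$ and $V$, and a lower bound for their inradii.
\end{lem}

\begin{proof}
It suffices to consider interior points. For~\eqref{eq:sym}, normalize so that $0\in U$, $u(0)=0$, $Du(0)=0$ and $u(x_1)=1$. We must bound $x_1\cdot y_1$, where $y_1=Du(x_1)$. Extend $u$ to $\R^d$ as the supremum of its tangent planes, so that all its subgradients lie in $\overline V$. Set $\eta=1/(4d+1)$, $\bar x=(1-\eta)x_1$, and
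\[
w(x)=u(\bar x)+2+p\cdot(x-\bar x)-u(x),\qquad K=\{w>0\},
\]
where $p\in V$ is chosen so that $K$ has barycenter $\bar x$. Such a $p$ is found by minimizing $\int\max(w,0)\,dx$, which tends to infinity as $p\to\partial V$.

Since $\bar x-K\subset d(K-\bar x)$ and $w$ is concave, we have $w\le2d+2$. Evaluating at $0$ and $x_1$ gives
\[
-2d/(1-\eta)\le p\cdot x_1\le(2d+1)/\eta,
\]
and hence $w(x_1)\ge1+\eta\,p\cdot x_1\ge1/2$. After dual linear changes of $x$ and $y$, we may assume $B_1(\bar x)\subset K\subset B_R(\bar x)$, with $R=R(d)$. Then $|x_1|\le R/\eta$, and it remains to bound $|y_1-p|$.

On $\frac12(\bar x+K)\cap U$ we have $|Du-p|\le4d+4$. With $c=1/(4R)$, doubling therefore gives
\[
\mu(K\cap U)\le C\nu\big(V\cap B_{4d+4}(p)\big)\le C'\nu\big(V\cap B_c(p)\big).
\]
Let $Y$ be the open convex set of those $y$ for which $u(x_1)+y\cdot(x-x_1)<u(x)$ on $\partial K$. It contains $B_c(p)$, and $y_1\in\overline Y$. For $y\in Y$, the function $u(x)-y\cdot x$ has a minimum in $K$. Thus $Y\subset V$, and then $Y\subset Du(K\cap U)$, because for $y\in V$ the minimum point is unique and lies in $U$. Hence $\nu(Y)\le C'\nu(B_c(p))$.

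For each $k\ge1$ with $4^k<|y_1-p|$, let $p_k$ be the point of $[p,y_1]$ at distance $4^k$ from $p$, and let $Y_k$ be the interior of the convex hull of $p_k$ and $B_c(p)$. The sets $\frac12(p_k+Y_k)\subset Y$ are pairwise disjoint, and each has measure at least $C_0^{-1}\nu(B_c(p))$. So their number is bounded, which proves~\eqref{eq:sym}.

If $\bar x$ now denotes the midpoint of $x_1$ and $x_2$, then~\eqref{eq:tri} follows from
\[
\rho_u(x_1,x_2)^2=2\sum_{i=1,2}\rho_u(x_i,\bar x)^2\le2N\sum_{i=1,2}E_u(x_i,\bar x)\le2N\sum_{i=1,2}E_u(x_i,x).
\]

Finally, let $v$ be the Legendre transform of $u$, and let $y'=Du(x')$ and $y\in V$. By~\eqref{eq:sym}, the function $e(s)=E_v(y'+s(y-y'),y')$ satisfies $se'(s)\ge\frac N{N-1}e(s)$. Hence $e(s)\le Ls^{N/(N-1)}$ on $[0,1]$, where $L=\diam U\diam V$. Young's inequality gives
\[
s(x-x')\cdot(y-y')\le E_u(x,x')+e(s).
\]
Taking $s^{N/(N-1)}=\rho_u(x,x')^2/L$, we get $(x-x')\cdot(y-Du(x'))\le C\rho_u(x,x')^{2/N}$. Add to this the same inequality with $x$, $x'$ exchanged and with another point $\tilde y\in V$. We find $(x-x')\cdot(y-\tilde y)\le2C\rho_u(x,x')^{2/N}$ for all $y,\tilde y\in V$. This bounds $|x-x'|$, and the other half of~\eqref{eq:hol} follows by exchanging $u$ and $v$.
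\end{proof}

We now return to the simplex. Number the vertices $m_k$ of $A$ and $n_k$ of $B$ by $0\le k\le d+1$, as in~\cite{HJMM24}. Points $m\in A$ and $n\in B$ have barycentric coordinates $(\alpha_k)$ and $(\beta_k)$ with sum $1$ and minimum $0$. These are permuted by $G$, and
\begin{equation}\label{eq:pair}
\langle m,n\rangle=1-(d+2)\sum_k\alpha_k\beta_k.
\end{equation}
The \emph{cells} of $A$ are the facets $\sigma_i=\{\alpha_i=0\}$ and the small stars $S_i=\{\alpha_i=\max_k\alpha_k\}$. The union of their interiors is $A_{\reg}$. The corresponding cells of $B$ are denoted by $\tau_i$ and $T_i$. Each cell has a piecewise affine chart onto the closure of a bounded convex domain in $\R^d$. The chart is affine if the cell is a facet, and it takes Lebesgue measure to a multiple of Lebesgue measure. A measure on $A$ or $B$ is called doubling if it is so in each of these charts. We fix a $G$-invariant Euclidean norm.

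\begin{thm}[{\cite[\S\S2--4]{HJMM24}, \cite[Theorems~2.1, 2.2, B, C and Lemma~4.1]{AHJMM}}]\label{thm:known}
Let $(\mu,\nu)$ be admissible. Up to a constant, there is a unique symmetric c-convex function $\phi$ whose c-gradient transports $\mu$ to $\nu$. It has the following properties.
\begin{itemize}
\item[(a)] Put $\phi^c(n)=\sup_m(\langle m,n\rangle-\phi(m))$. For each $m$ there is exactly one point $n=\partial^c\phi(m)$ with $\phi(m)+\phi^c(n)=\langle m,n\rangle$. The map $\partial^c\phi$ is an equivariant bi-H\"older homeomorphism, taking $\sigma_i$ onto $T_i$ and $S_i$ onto $\tau_i$.
\item[(b)] In dual charts $\overline U$, $\overline V$ for a cell and its image, $\partial^c\phi$ is the gradient of the potential $u$ of Theorem~\ref{thm:caf} for the normalized restrictions of $\mu$ and $\nu$, and $\rho_\phi=\rho_u$. On $U$, the function $u$ is smooth and $g_\phi=D^2u>0$. On a facet, $u=\phi$.
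\item[(c)] The map $\chi_A$ is a H\"older continuous surjection with connected fibers, and $\partial^c\phi$ is an isometry between the Hessian metrics on $A_{\reg}$ and $B_{\reg}$.
\end{itemize}
\end{thm}

By~(a), $\rho_\phi$ is continuous, $G$-invariant, and positive off the diagonal.

\section{A parabolic transport problem: proof of Theorem~C}\label{sec:flow}
Theorem~C will follow by approximation from the following a priori estimate.

\begin{prop}\label{prop:apriori}
Let $\omega$ be a square-Dini modulus, and let $0<r<1$ satisfy $\omega(r)\le1/2$. Let $U,V\subset\R^d$ be smooth and uniformly convex, with diameters at most $1/r$ and inradii at least $r$. Let $f\in C^\infty(\overline U)$ and $g\in C^\infty(\overline V)$ be positive probability densities, doubling with constant $C_0$, with potential $u_0$. Let $x_0\in U$ and $y_0=Du_0(x_0)$. Assume that $\omega$ is a modulus of continuity for $\log f$ on $U\cap B_r(x_0)$ and for $\log g$ on $V\cap B_r(y_0)$.

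Then there is $c=c(d,C_0,r,\omega)>0$ such that every path in $U$ from $x_1\in B_c(x_0)$ to $x_2$ has length at least $c\rho_{u_0}(x_1,x_2)$ for the metric $D^2u_0$.
\end{prop}

In the proof, all constants depend only on $d$, $C_0$, $r$ and $\omega$.

Take a cutoff function $0\le\zeta\le1$ supported in $B_r(x_0)$ and equal to $1$ on $B_{r/2}(x_0)$. Put $\tilde f=f^{1-\zeta}f(x_0)^\zeta$, and define $\tilde g$ likewise. Consider the flow
\begin{equation}\label{eq:flow}
\partial_tu=\theta:=\log\frac{\tilde g(Du)\det D^2u}{\tilde f},\qquad Du(\cdot,t)(U)=V,\qquad u(\cdot,0)=u_0.
\end{equation}
For smooth uniformly convex domains, smooth positive densities, and smooth uniformly convex initial data with $Du_0(U)=V$, this problem has a solution for all $t\ge0$; see~\cite[\S3]{Kit12} and~\cite[\S1]{AK20}. The functions $\partial_tu$ and $D^2u$ are continuous on $\overline U\times[0,\infty)$, we have $D^2u>0$ there, and by Schauder theory $u$ is smooth on $\overline U\times(0,\infty)$. These references take $\tilde f$ and $\tilde g$ of equal mass, but rescaling $\tilde f$ only adds a multiple of $t$ to $u$.

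Let $b_U$, $b_V$ be smooth defining functions for $U$, $V$, negative inside. Then $b_V(Du)$ is also a defining function for $U$. So on $\partial U$, the vector $\beta:=Db_V(Du)$ satisfies
\begin{equation}\label{eq:beta}
D^2u\,\beta=\lambda\,Db_U\quad\text{with $\lambda>0$}.
\end{equation}
In particular $\beta$ points strictly outwards. Differentiating~\eqref{eq:flow} in $t$ gives a linear parabolic equation for $\theta$ with no zeroth order term, and the boundary condition $\beta\cdot D\theta=0$. Since $|\theta(\cdot,0)|\le2\omega(r)$, the maximum principle yields
\begin{equation}\label{eq:theta}
|\theta|\le1.
\end{equation}
Now $Du(\cdot,t)$ transports $e^\theta\tilde f$ to $\tilde g$. Hence Lemma~\ref{lem:eng} applies to $\rho_t:=\rho_{u(\cdot,t)}$, with constants $N$ and $C$ independent of $t$.

If $Du(x,t)=Du_0(x')$, then $E_{u_0}(x,x')\le2t$ by~\eqref{eq:theta}. By~\eqref{eq:sym} and~\eqref{eq:hol}, it follows that $|Du(x,t)-y_0|\le C(t+|x-x_0|)^{1/N}$. Write
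\[
\cR_a:=\big(\overline U\cap\overline B_a(x_0)\big)\times(0,a].
\]
There is thus a constant $r_1\in(0,r/2)$ such that $\tilde f$ and $\tilde g(Du)$ are constant near $\overline{\cR}_{r_1}$. There we have $\theta=\log\det D^2u+\text{const}$, and, by~\eqref{eq:hol} and the concavity of $\omega$,
\begin{equation}\label{eq:theta0}
|\theta(x,0)-\theta(x',0)|\le C\omega\big(|x-x'|^{1/N}\big).
\end{equation}

The symbol $D$ denotes Euclidean derivatives, while $\langle\nabla F,\nabla H\rangle=u^{ij}F_iH_j$ refers to the metric $D^2u(\cdot,t)$. We use a forward and a backward heat operator,
\[
L_-F:=u^{ij}F_{ij}-\partial_tF,\qquad L_+F:=u^{ij}F_{ij}-\langle\nabla\theta,\nabla F\rangle+\partial_tF.
\]
A \emph{subsolution} for $L_\pm$ is a function with $L_\pm F\ge0$ that satisfies $\beta\cdot DF\le0$ at points of $\partial U$. Supersolutions and solutions are defined accordingly. For example, $\theta$ is a solution for $L_-$ on $\cR_{r_1}$.

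\begin{lem}\label{lem:boch}
Let $F$ be a solution for $L_\pm$ on part of $\cR_{r_1}$. Then $L_\pm F^2=2|\nabla F|^2$, and $\beta\cdot D|\nabla F|^2\le0$ on $\partial U$. Moreover, in the two respective cases,
\[
L_-|\nabla F|^2\ge0,\qquad L_+|\nabla F|^2\ge-\tfrac12|\nabla\theta|^2|\nabla F|^2.
\]
\end{lem}

\begin{proof}
The first identity is immediate. Put $\Phi=|\nabla F|^2$, $L=u^{ij}\partial_{ij}$ and $\xi^i=u^{ij}F_j$. Work at a point where, after a linear change of coordinates, $u_{ij}=\delta_{ij}$, and set $P_{ij}=u_{ijk}F_k$. Differentiating $\theta=\log\det D^2u+\text{const}$ twice gives $u_{iikl}=\theta_{kl}+u_{ijk}u_{ijl}$. Also $(LF)_k=F_{iik}-u_{ijk}F_{ij}$. Therefore
\begin{align*}
L\Phi&=(2u_{ijk}u_{ijl}-u_{iikl})F_kF_l-4P_{ij}F_{ij}+2|D^2F|^2+2F_kF_{iik}\\
&=2\langle\nabla F,\nabla LF\rangle-\theta_{kl}F_kF_l+S,\\
\partial_t\Phi&=2\langle\nabla F,\nabla\partial_tF\rangle-\theta_{kl}F_kF_l,\\
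\langle\nabla\theta,\nabla\Phi\rangle&=2\big\langle\nabla F,\nabla\langle\nabla\theta,\nabla F\rangle\big\rangle-2\theta_{kl}F_kF_l+P_{ij}\theta_iF_j,
\end{align*}
where $S=|D^2F|^2+|D^2F-P|^2\ge\frac12|P|^2$. If $L_-F=0$, we get $L_-\Phi=S\ge0$. If $L_+F=0$, the terms containing $\theta_{kl}$ again cancel, and
\[
L_+\Phi=S-P_{ij}\theta_iF_j\ge-\tfrac12|\nabla\theta|^2\Phi.
\]

On $\partial U$ we have $Db_V(Du)\cdot DF=0$, and hence $Db_U\cdot\xi=0$ by~\eqref{eq:beta}. That is, $DF$ is tangent to $\partial V$ and $\xi$ is tangent to $\partial U$. Differentiating these two identities along $\xi$ gives
\[
D^2F(\beta,\xi)=-D^2b_V(DF,DF),\qquad D^2F(\beta,\xi)-D^3u(\beta,\xi,\xi)=-\lambda D^2b_U(\xi,\xi).
\]
The left sides add up to $\beta\cdot D\Phi$, and the right sides are nonpositive because the domains are convex.
\end{proof}

\begin{lem}\label{lem:barrier}
Given $x_*\in\overline U$ and $t_*\ge0$, put $z(x,t)=(x-x_*)\cdot(Du(x,t)-Du(x_*,t_*))$. On $\cR_{r_1}$ we have
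\[
z\ge N^{-1}\rho_{t_*}(x,x_*)^2-2|t-t_*|,\qquad L_-z=2d,\qquad \beta\cdot Dz\ge0\ \text{ on $\partial U$}.
\]
Where $|t-t_*|\le\tau$, the function $\Lambda=\log(3+z/\tau)\ge0$ satisfies
\[
L_-\Lambda\le\frac{2d}\tau,\qquad L_+\Lambda\le\frac{2d+8}\tau+\frac12|\nabla\theta|^2.
\]
\end{lem}

\begin{proof}
By convexity, $z\ge u(x,t)-u(x_*,t)-Du(x_*,t_*)\cdot(x-x_*)$. The lower bound thus follows from~\eqref{eq:theta} and~\eqref{eq:sym}. Write $z=p\cdot q$, where $p$ and $q$ are the two factors in its definition. By~\eqref{eq:beta}, $\beta\cdot Dz=Db_V(Du)\cdot q+\lambda Db_U\cdot p$, which is nonnegative since the domains are convex.

Next, $u^{ij}z_{ij}=2d+p\cdot D\theta$ and $\partial_tz=p\cdot D\theta$, so $L_-z=2d$. At a point where $u_{ij}=\delta_{ij}$, we have $\nabla z=p+q$ and $L_+z=2d+\nabla\theta\cdot(p-q)$. Moreover, $|p-q|^2=|\nabla z|^2-4z\le|\nabla z|^2+8\tau$. Since $3\tau+z\ge\tau$,
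\[
L_+\Lambda\le\frac{2d+|\nabla\theta|(|\nabla z|+\sqrt{8\tau})}{3\tau+z}-\frac{|\nabla z|^2}{(3\tau+z)^2}\le\frac{2d}\tau+\frac{|\nabla\theta|^2}4+|\nabla\theta|\sqrt{8/\tau}.
\]
This gives the bound for $L_+\Lambda$, and the bound for $L_-\Lambda$ is clear.
\end{proof}

Let $a\le r_1$. We say that $\cR_a$ is \emph{good for $L_+$} if $|\nabla\theta|^2\le2k(t)$ on $\cR_a$ for some continuous function $k$ on $(0,a]$ with $\int_0^ak\le1$. By convention, $\cR_a$ is always \emph{good for $L_-$}, with $k=0$.

\begin{lem}\label{lem:grad}
There are constants $M$ and $C_1$ with the following properties. Let $\cR_a$ be good for $L_\pm$, let $(x_*,t_*)\in\cR_a$ and $\tau>0$, and let $I$ be the closed interval between $t_*$ and $t_e:=t_*\pm\tau$. Put $O=\{x\in\overline U:\rho_{t_*}(x,x_*)^2\le M\tau\}$.
\begin{itemize}
\item[(i)] Suppose $O\times I\subset\cR_a$. If $H\ge0$ is continuous on $O\times I$ and is a smooth subsolution for $t\ne t_e$, then
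\[
H(x_*,t_*)\le\sup_OH(\cdot,t_e)+\tfrac1{12}\sup_{O\times I}H.
\]
\item[(ii)] Suppose $Q:=(\overline U\cap\overline B_{C_1\tau^{1/N}}(x_*))\times I\subset\cR_a$. If $F$ is a smooth solution on $Q$, then
\[
|\nabla F|^2(x_*,t_*)\le12\,\tau^{-1}\sup_QF^2.
\]
\end{itemize}
\end{lem}

\begin{proof}
By Lemma~\ref{lem:barrier}, the function
\[
\Psi=\Lambda+\Big|\int_t^{t_e}\Big(\frac{2d+8}\tau+k\Big)\Big|
\]
is a nonnegative supersolution, and $\Psi(x_*,t_*)\le2d+11$. On the relative boundary of $O$ in $\overline U$ we have $\Psi\ge\log(1+M/N)$. The maximum principle for oblique boundary conditions gives
\[
H\le\sup_OH(\cdot,t_e)+\frac{\Psi}{\log(1+M/N)}\sup_{O\times I}H.
\]
This proves~(i), if $\log(1+M/N)=12(2d+11)$.

For~(ii), assume $|F|\le1$ on $Q$. By~\eqref{eq:hol}, $O\subset\overline B_{C'\tau^{1/N}}(x_*)$ for a constant $C'$, and we take $C_1=C'\sum_{j\ge0}2^{-j/N}$. The function $\psi(t)=2|t-t_e|\exp(-|\int_t^{t_e}k|)$ satisfies $\pm\psi'-k\psi\ge-2$ on $I$. By Lemma~\ref{lem:boch}, $H=\psi|\nabla F|^2+F^2$ is therefore a subsolution. As $\psi\le2\tau$ and $\psi(t_*)\ge2\tau/e$, part~(i) gives
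\begin{equation}\label{eq:step}
|\nabla F|^2(x_*,t_*)\le\frac3\tau+\frac14\sup_{O\times I}|\nabla F|^2.
\end{equation}
Apply this with $\tau/2$ in place of $\tau$, then with $\tau/4$ at a point where the supremum is attained, and so on. By the choice of $C_1$, all the sets involved lie in $Q$, on which $|\nabla F|$ is bounded. Hence
\[
|\nabla F|^2(x_*,t_*)\le\sum_{j\ge1}4^{1-j}\,\frac{3\cdot2^j}\tau=\frac{12}\tau.\qedhere
\]
\end{proof}

The square-Dini condition enters only through the next lemma.

\begin{lem}\label{lem:good}
There is a constant $r_2>0$ such that $\cR_{r_2}$ is good for $L_+$.
\end{lem}

\begin{proof}
Let $t_1>0$ be small, and put $\eta=t_1^{1/(2N)}$ and $\gamma=1/(2N^2)$. Let $x_*\in\overline U\cap B_{r_1/2}(x_0)$, and take $z$ as in Lemma~\ref{lem:barrier} with $t_*=0$. Then $z+2dt$ is a supersolution for $L_-$, and it is at least $c|x-x_*|^N$ by~\eqref{eq:hol}. By~\eqref{eq:theta}, \eqref{eq:theta0} and the maximum principle on $(\overline U\cap\overline B_\eta(x_*))\times[0,t_1]$, we have there
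\[
|\theta-\theta(x_*,0)|\le C\omega(t_1^\gamma)+C\eta^{-N}(z+2dt).
\]
Since $z(x_*,t)=0$, this gives $|\theta(x_*,t)-\theta(x_*,0)|\le C(\omega(t_1^\gamma)+\sqrt{t_1})$ for $t\le t_1$.

Now let $x\in\overline U\cap B_{r_1/4}(x_0)$. We apply Lemma~\ref{lem:grad}(ii) for $L_-$ at $(x,t_1)$, with $\tau=t_1/2$, to $F=\theta-\theta(x,0)$. The cylinder $Q$ has radius at most $\eta$. By the estimate just proved and~\eqref{eq:theta0}, we have $|F|\le C(\omega(t_1^\gamma)+\sqrt{t_1})$ on $Q$. Thus
\[
|\nabla\theta|^2(x,t_1)\le C\Big(1+\frac{\omega(t_1^\gamma)^2}{t_1}\Big).
\]
By~($\star$) and the substitution $s=t_1^\gamma$, the right side is integrable near $t_1=0$. So a small $r_2$ will do.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:apriori}]
Let $r_3>0$ be a small constant. Consider first a path in $U\cap\overline B_{r_3}(x_0)$ joining points $x_1\ne x_2$. For $0<s\le r_3$, put
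\[
\tau=\frac{\rho_s(x_1,x_2)^2}{5NM}\le Cr_3,\qquad O_i=\{x\in\overline U:\rho_s(x,x_i)^2\le M\tau\}.
\]
The compact sets $O_1$ and $O_2$ are disjoint by~\eqref{eq:tri}. Choose a continuous function $\overline U\to[0,1]$ equal to $0$ on $O_1$ and to $1$ on $O_2$. Let $F$ be the solution for $L_+$ on $\overline U\times[s,s+\tau)$ with these values at time $s+\tau$. After reversing time, this is a linear parabolic problem with smooth coefficients and an oblique boundary condition~\cite{Lie96}. Thus $F$ exists, is smooth for $t<s+\tau$ and continuous up to $t=s+\tau$, and $0\le F\le1$.

If $r_3$ is small enough, all the cylinders used below lie in $\cR_{r_2}$. Lemma~\ref{lem:grad}(i), applied to $F$ and to $1-F$, gives $F(x_1,s)\le\frac1{12}$ and $F(x_2,s)\ge\frac{11}{12}$. Part~(ii), applied with $\tau/2$, gives $|\nabla F|^2(\cdot,s)\le24/\tau$ on $U\cap\overline B_{r_3}(x_0)$. The length of the path for the metric $D^2u(\cdot,s)$ is therefore at least
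\[
\tfrac56\sqrt{\tau/24}=c\,\rho_s(x_1,x_2).
\]
Letting $s\to0$ proves the estimate for such paths.

If a path starts at $x_1\in B_{r_3/2}(x_0)$ and leaves $B_{r_3}(x_0)$, apply this estimate up to the first exit point. By~\eqref{eq:hol}, its length is bounded below by a positive constant. This suffices, since $\rho_0\le1/r$.
\end{proof}

\begin{proof}[Proof of Theorem~C]
Exhaust $U$ and $V$ by smooth uniformly convex domains $U_j\Subset U$ and $V_j\Subset V$. On their closures, let $f_j$ and $g_j$ be mollifications of $f$ and $g$, normalized to mass one, at scales tending to zero and smaller than the distances to $\partial U$ and $\partial V$. These functions are smooth and positive. Averaging translates preserves~\eqref{eq:doub}, and also the inequality $f(x)\le e^{\omega(|x-x'|)}f(x')$. So the $f_j$ and $g_j$ are uniformly doubling, and their logarithms have a common square-Dini modulus on fixed neighborhoods of $x_0$ and $Du(x_0)$.

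The potentials $u_j$ are uniformly Lipschitz, and by uniqueness they converge to $u$ modulo constants. As $u$ is $C^1$, we have $Du_j\to Du$ locally uniformly in $U$. We can thus pick $x_{0,j}\in U_j$ with $x_{0,j}\to x_0$ and $Du_j(x_{0,j})\to Du(x_0)$. For large $j$, Proposition~\ref{prop:apriori} applies at $x_{0,j}$ with a constant $c$ independent of $j$.

Given $x_1,\dots,x_k\in U$ with $x_1\in B_{c/2}(x_0)$, apply the proposition to the polygonal path through these points. By~\eqref{eq:CS}, we get $c\rho_{u_j}(x_1,x_k)\le\sum_i\rho_{u_j}(x_i,x_{i+1})$. Let $j\to\infty$, and extend the inequality to $\overline U$ by continuity.
\end{proof}

\section{Distances on the boundary of the simplex: proof of Theorem~A}\label{sec:dist}
Fix an admissible pair, and write $\rho=\rho_\phi$. Let $\delta_\phi(m,m')$ be the infimum of $\sum_i\rho(p_i,p_{i+1})$ over all finite chains in $A$ from $m$ to $m'$. This is a continuous pseudometric. The length of a smooth path in $A_{\reg}$ is a limit of such sums, so $\delta_\phi\le d_\phi$.

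To apply Theorem~C, we move chains into a single cell. For indices $k,l$, define the \emph{fold} $\pi_{kl}\colon A\to A$ to be the identity where $\alpha_k\ge\alpha_l$, and the transposition of $k$ and $l$ elsewhere.

\begin{lem}\label{lem:fold}
Folds do not increase $\rho$, and hence do not increase $\delta_\phi$. For each cell, some composition of folds is a retraction of $A$ onto that cell.
\end{lem}

\begin{proof}
Let $s$ be the transposition of $k$ and $l$. For $m\in A$, put $a=(\alpha_k-\alpha_l)(m)$ and $b=(\beta_k-\beta_l)(\partial^c\phi(m))$, and define $a'$, $b'$ likewise for $m'$. By~\eqref{eq:pair} and equivariance,
\[
\rho(m,m')^2-\rho(m,sm')^2=(d+2)(ab'+a'b).
\]
Taking $m'=m$ shows that $ab\le0$, and $a=0$ implies $b=0$ by equivariance. So if $a\ge0\ge a'$, then $b\le0\le b'$, and the right side is nonnegative. Together with the invariance of $\rho$, this proves the first claim. The composition of the $\pi_{il}$ over $l\ne i$ retracts $A$ onto $S_i$, and the composition of the $\pi_{li}$ retracts it onto $\sigma_i$.
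\end{proof}

\begin{proof}[Proof of Theorem~A]
We first reduce to pairs of points in a common cell.

\smallskip
\textbf{Step 1}: reflecting nearby points.

\smallskip
Call $m$ and $m'$ \emph{close} if their barycentric coordinates differ by less than $1/(d+1)$. Choose indices with $m\in S_i\cap\sigma_j$ and $m'\in S_{i'}\cap\sigma_{j'}$. A maximal coordinate is at least $1/(d+1)$, so for close points the sets $\{i,i'\}$ and $\{j,j'\}$ are disjoint. Let $s=(i\,i')$ and $t=(j\,j')$, where $(i\,i)$ is the identity.

Each of the pairs $(m,sm')$, $(m,tm')$ and $(m,stm')$ lies in a cell. Each is also the image of $(m,m')$ under folds, namely under $\pi_{ii'}$, under $\pi_{j'j}$, and under their composition. For any $G$-invariant pseudometric $\delta$, the chain $m,sm',tm,m'$ gives
\begin{equation}\label{eq:three}
\delta(m,m')\le\delta(m,sm')+\delta(m,stm')+\delta(m,tm').
\end{equation}
Since $s$ and $t$ move disjoint sets of coordinates, $(1-s)(1-t)=0$ as a linear map. Expanding the definition of $\rho$ therefore yields
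\begin{equation}\label{eq:four}
\rho(m,m')^2+\rho(m,stm')^2=\rho(m,sm')^2+\rho(m,tm')^2.
\end{equation}

\smallskip
\textbf{Step 2}: the upper bound.

\smallskip
On a cell we have $d_\phi\le\rho$, by~\eqref{eq:CS} and continuity. So~\eqref{eq:three} and Lemma~\ref{lem:fold} give $d_\phi\le3\rho$ for close points. By compactness, $d_\phi\le C\rho$ everywhere. The triangle inequality then shows that
\begin{equation}\label{eq:chain}
\delta_\phi\le d_\phi\le C\delta_\phi.
\end{equation}

\smallskip
\textbf{Step 3}: the lower bound.

\smallskip
Suppose $m\in K$ and $m''$ lie in a common cell. Retract any chain between them onto that cell. Theorem~C and the compactness of $K$ then give $\rho(m,m'')\le C_K\delta_\phi(m,m'')$. If $m'$ is close to $m\in K$, we deduce from~\eqref{eq:four} and Lemma~\ref{lem:fold} that
\[
\rho(m,m')\le C_K\big(\delta_\phi(m,sm')+\delta_\phi(m,tm')\big)\le2C_Kd_\phi(m,m').
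\]
In particular, $m$ is isolated in its fiber under $\chi_A$. The fiber is connected, so it equals $\{m\}$. Thus $d_\phi$ is positive on the compact set of pairs in $K\times A$ that are not close. This completes the proof of the lower bound, and gives the assertion on fibers. If $Z(\mu,\nu)$ is totally disconnected, then $\chi_A$ is a continuous bijection from a compact space to a metric space, and so a homeomorphism.

\smallskip
\textbf{Step 4}: H\"older continuity of the inverse.

\smallskip
By Theorem~\ref{thm:caf}, we have $|m-m'|\le C\rho(m,m')^{1/p}$ on each cell. This extends to $A\times A$ as in Step~2, using~\eqref{eq:three} for the Euclidean distance. If $\log f$ and $\log g$ are square-Dini, we may take $K=A$ in Step~3, and so $\chi_A^{-1}$ is H\"older continuous. The statements about $\chi_B$ follow from parts~(a) and~(c) of Theorem~\ref{thm:known}.
\end{proof}

\section{Collapse along the singular set: proof of Theorem~B}\label{sec:collapse}
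Throughout this section, $\omega$ is a modulus violating~($\star$). In particular, $\omega(t)/t\to\infty$ as $t\to0$. We perturb the potential and read off the new density. The main point is that a segment can be made short at almost no cost in the norm $\|\cdot\|_\omega$.

\begin{prop}\label{prop:short}
Let $U,V\subset\R^d$ be bounded convex domains, let $g>0$ be smooth on $V$, and let $u$ be smooth on $U$, with $D^2u>0$ and $Du(U)=V$. Write $J(u)=g(Du)\det D^2u$. Let $\Gamma\subset U$ be a compact segment, and let $W\subset U$ be an open set containing its relative interior. For each $\e>0$ there is $w\in C_c^\infty(W)$ such that
\[
D^2(u+w)>0,\qquad D(u+w)(U)=V,\qquad\|J(u+w)-J(u)\|_\omega<\e,
\]
and $\Gamma$ has length less than $\e$ for the metric $D^2(u+w)$.
\end{prop}

\begin{proof}
The second condition follows from the first, by the Jordan--Brouwer theorem: $D(u+w)$ and $Du$ are injective, continuous, and equal outside a compact set. Let $\kappa<1$ be the absolute constant of Lemma~\ref{lem:lac}. It suffices to multiply the length of $\Gamma$ by at most $(1+\kappa)/2$ while changing $J(u)$ arbitrarily little, since this can be repeated.

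\smallskip
\textbf{Step 1}: the perturbation on the segment.

\smallskip
Choose affine coordinates $x=(s,x')$ with $\Gamma=[0,1]\times\{0\}$. This changes $\|\cdot\|_\omega$ by a bounded factor. Write
\[
D^2u(s,0)=\begin{pmatrix}a&b^T\\b&H\end{pmatrix},\qquad\ell=\int_0^1\sqrt{a(s)}\,ds.
\]
Fix $\zeta\in C_c^\infty(0,1)$ with $0\le\zeta\le1$ and $\int_{[0,1]\cap\{\zeta\ne1\}}\sqrt a\le(1-\kappa)\ell/8$. Fix also a compact interval $I\subset(0,1)$ whose interior contains the support of $\zeta$.

Given $\e\in(0,1)$, we choose small parameters $R$, $\delta$, $\tau$, in this order. Constants $C$ are independent of all four. We take $R$ so small that the tube $X=I\times\{|x'|\le2R\}$ lies in $W$, and
\begin{equation}\label{eq:R}
t\le\e\omega(t)\le1\quad\text{for $0<t\le3R$}.
\end{equation}
Let $\delta$ be a negative power of $2$, and let $h$ be the $\delta$-periodic function of Lemma~\ref{lem:lac}. Choose a $\delta$-periodic function $h_2$ with $h_2''=h$, $|h_2'|\le\delta$ and $|h_2|\le\delta^2$. Put $k=\zeta ah_2\in C_c^\infty(\R)$. Then $|k|\le C\delta^2$ and $|k'|\le C\delta$. The function $k''-\zeta ah$ is $O(\delta)$ and has bounded Lipschitz constant. Therefore
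\begin{equation}\label{eq:k}
|k''(s+2^{-j})-k''(s)|\le C\e\omega(t)\quad\text{whenever $2^{-j}\le t\le3R$}.
\end{equation}

\smallskip
\textbf{Step 2}: extension to the tube.

\smallskip
From now on, $t=(|x'|^2+\tau^2)^{1/2}$ with $\tau<R$, so that $|\partial^\alpha t|\le C_\alpha t^{1-|\alpha|}$. Say that a function $E$ on $X$ has \emph{order $p$} if
\[
|\partial^\alpha E|\le C_\alpha\,\e\omega(t)\,t^{p-|\alpha|}\quad\text{for all multi-indices $\alpha$}.
\]
Call a function \emph{slow} if it is bounded by a constant and its first derivatives have order $-1$. The following rules are consequences of~\eqref{eq:R} and the chain rule.
\begin{itemize}
\item Fixed smooth functions of $x$, and functions of order $0$, are slow. Slow functions have order $-1$.
\item A fixed smooth function of slow functions, with values in a fixed compact subset of its domain, is slow.
\item Multiplication by a slow function preserves order. The components of $x'$ have order $0$, and multiplication by one of them raises the order by one.
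\end{itemize}

For $\psi\in C_c^\infty(\R)$, put $[\psi]=\int k''(s-t\sigma)\psi(\sigma)\,d\sigma$. We have
\[
\partial_s[\psi]=t^{-1}[\psi'],\qquad\partial_t[\psi]=-t^{-1}[(\sigma\psi)'],
\]
and both new kernels have integral zero. By~\eqref{eq:k} and Lemma~\ref{lem:wave}, the function $[\psi]$ is thus always slow, and it has order $0$ if $\int\psi=0$.

Fix $\eta\in C_c^\infty(\R)$ with $\int\eta=1$ and $\int\sigma\eta=\int\sigma^2\eta=0$, and put
\[
K(x)=\int k(s-t\sigma)\eta(\sigma)\,d\sigma.
\]
The compactly supported primitive $\eta_1$ of $-\sigma\eta$ has integral zero, and integration by parts gives $D_{x'}K=[\eta_1]x'$. Hence $D_{x'}K$ has order $1$, while $K_{ss}=[\eta]$ and $K_s$ are slow. Also $|K_s|\le C\delta$. Finally, $[\eta]$ differs by a function of order $0$ from the average of $k''$ against a nonnegative kernel. For small $R$ and $\delta$, this gives
\[
|K_{ss}|\le\tfrac12a(s)+C\big(R+\delta+\omega(3R)\big)\le\tfrac34a(s).
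\]

\smallskip
\textbf{Step 3}: correcting the determinant.

\smallskip
For $s\in I$, small $|p|$, and $|q|\le\frac34a(s)$, put $Y(s,p)=Du(s,0)+pe_1$. Define a symmetric matrix $Q(s,p,q)$ of size $d-1$ by
\[
H+Q-\frac{bb^T}{a+q}=\left(\frac{a\,g(Y(s,0))}{(a+q)\,g(Y(s,p))}\right)^{1/(d-1)}\left(H-\frac{bb^T}a\right).
\]
Then $Q$ is smooth and $Q(s,0,0)=0$. By the Schur complement formula, the matrix $P=D^2u(s,0)+\diag(q,Q)$ is uniformly positive definite, and
\begin{equation}\label{eq:schur}
g(Y)\det P=J(u)(s,0).
\end{equation}
Substitute $p=K_s$ and $q=K_{ss}$, so that $Y$, $Q$ and $P$ become slow functions on $X$. Put
\[
w_0=K+\tfrac12x'^TQx'.
\]
By Step~2, the differences $D(u+w_0)-Y$ and $D^2(u+w_0)-P$ have order $0$. For small $R$ it follows that $D^2(u+w_0)>0$. The fundamental theorem of calculus writes $J(u+w_0)-g(Y)\det P$ as a combination of these differences with slow coefficients. By~\eqref{eq:schur}, we conclude that $J(u+w_0)-J(u)$ has order $0$.

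Let $w=\xi(x'/R)w_0$, where $\xi\in C_c^\infty(B_2)$ equals $1$ on $B_1$. For small $R$, the function $w_0$ vanishes when $s$ is near $\partial I$, so $w\in C_c^\infty(W)$. Where $|x'|\ge R$, the convolution defining $K$ takes place at a scale $t\ge R$. So there $w\to0$ in $C^3$ as $\delta\to0$, uniformly in $\tau$. For small $\delta$, we thus have $D^2(u+w)>0$ on $U$, and $E=J(u+w)-J(u)$ satisfies
\[
|E|\le C\e\omega(t),\qquad|DE|\le C\e\omega(t)/t\qquad\text{on $U$}.
\]
Consider two points at distance $r$. If $t\le2r$ at one of them, use the first bound at both. Otherwise $t\ge r$ on the segment between them, and we use the second bound and the monotonicity of $\omega(t)/t$. In either case the values of $E$ differ by at most $C\e\omega(r)$. Hence $\|E\|_\omega\le C\e$.

\smallskip
\textbf{Step 4}: the new length.

\smallskip
On $\Gamma$ we have $t=\tau$. As $\tau\to0$, the function $(u+w)_{ss}$ converges uniformly on $\Gamma$ to $a+k''=a(1+\zeta h)+O(\delta)$. Since $h$ has period $\delta$, as $\delta\to0$ we have
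\[
\int_0^1\sqrt{a(1+\zeta h)}\le\int_0^1\sqrt{a(1+h)}+\frac{1-\kappa}4\ell\le\kappa\ell+\frac{1-\kappa}4\ell+o(1).
\]
For suitable $\delta$ and $\tau$, the new length is therefore at most $(1+\kappa)\ell/2$.
\end{proof}

\begin{prop}\label{prop:collapse}
Let $(f\mu_A,\nu)$ be admissible, let $Z\subset A_{\sing}$ be closed and symmetric, and let $\e>0$. There is a symmetric function $E$ on $A$ with $\|E\|_\omega<\e$ and $|E|\le f/2$, supported in the $\e$-neighborhood of $Z$ and locally Lipschitz outside $Z$, with the following property. The pair $((f+E)\mu_A,\nu)$ is admissible, and its map $\chi_A$ is constant on each connected component of $Z$.
\end{prop}

\begin{proof}
We may assume $Z\ne\emptyset$. Consider the open simplex
\[
\cC=\{\alpha_0>\dots>\alpha_d>\alpha_{d+1}=0\}\subset\sigma_{d+1}.
\]
Its $G$-translates are disjoint, and their closures cover $A$. The set $Z_0=Z\cap\overline\cC$ lies in $\partial\cC$.

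We choose small numbers $\eta_j\searrow0$ inductively. Pick a finite set $P_j\subset\cC$ at Hausdorff distance less than $\eta_j$ from $Z_0$. Let $\Gamma_j$ be the union of $P_j$ and of all segments of length less than $3\eta_j$ with endpoints in $P_j$. Let $W_j\Subset\cC$ be a neighborhood of $\Gamma_j$ lying within distance $5\eta_j$ of $Z_0$. If $\eta_j$ decreases fast enough, the sets $\overline W_j$ are pairwise disjoint.

Subdivide $\Gamma_j$ into finitely many segments meeting only at endpoints. Surround their relative interiors by disjoint open subsets of $W_j$, each avoiding the other segments. Now apply Proposition~\ref{prop:short} to each segment, in the chart $U$ of $\sigma_{d+1}$, normalizing $J$ so that $J(u)=f$. We obtain $w_j\in C_c^\infty(W_j)$ such that $\Gamma_j$ has total length at most $1/j$ for $D^2(u+w_j)$, and such that $E_j=J(u+w_j)-f$ is as small as we like in the norm $\|\cdot\|_\omega$. Extend these functions by zero, and put
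\[
w=\sum_j\sum_{\gamma\in G}w_j\circ\gamma,\qquad E=\sum_j\sum_{\gamma\in G}E_j\circ\gamma.
\]
The terms have disjoint supports, and the sums are locally finite outside $Z$. We can arrange that $\|E\|_\omega<\e$ and $|E|\le f/2$. Then $f+E$ is doubling, and it is smooth and positive on $A_{\reg}$.

The stabilizer of $\sigma_{d+1}$ acts affinely on $U$ and dually on $V$, preserving $u$ and $g$. So the gradient of $u$ plus a partial sum of $w$ is a diffeomorphism $U\to V$, which transports $f$ plus the corresponding partial sum of $E$ to $\nu|_V$. In the limit, the convex function $u+w$ has a gradient transporting $(f+E)\mu_A|_U$ to $\nu|_V$. In particular $\int E\,d\mu_A=0$, so the new pair is admissible. By Theorem~\ref{thm:known}(b) and uniqueness, its metric on $U$ is $D^2(u+w)$. From now on, $d_\phi$ and $\chi_A$ refer to the new pair.

Let $m$ and $m'$ lie in the same component of $Z_0$. They are joined by a chain in $Z_0$ with steps shorter than $\eta_j$. Replacing each point of the chain by a point of $P_j$ within distance $\eta_j$, we get points $p_j\to m$ and $p_j'\to m'$ that are connected in $\Gamma_j$. Hence $d_\phi(p_j,p_j')\le1/j$, and $d_\phi(m,m')=0$ by continuity.

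Finally, let $Z'$ be a component of $Z$. Sorting the coordinates is a continuous map $A\to\overline\cC$, so it sends $Z'$ into one component of $Z_0$. Thus $Z'$ is covered by finitely many translates of that component. The set $\chi_A(Z')$ is then finite and connected, so it is a point.
\end{proof}

\begin{proof}[Proof of Theorem~B]
For~(i), apply Proposition~\ref{prop:collapse} to $(\mu_A,\mu_B)$. The new pair satisfies $Z(\mu,\nu)\subset Z$. By Theorem~A, each fiber with more than one point lies in a component of $Z$, and by construction each component lies in a fiber.

For~(ii), we first determine the topology. The open cells form a cover of $A_{\reg}$ by contractible sets. The only nonempty intersections of distinct open cells are the convex sets $\sigma_i^\circ\cap S_j^\circ$ with $i\ne j$. By the nerve theorem, $A_{\reg}$ is homotopy equivalent to a connected graph with $2(d+2)$ vertices and $(d+2)(d+1)$ edges, whose first Betti number is $d^2+d-1$. Since $d\ge3$, we have $H_{d-1}(A_{\reg})=0$, so $A_{\sing}$ is connected by Alexander duality. If $\chi_A(A_{\sing})$ is a point, then the completion is $A/A_{\sing}$ by Theorem~A, and Lefschetz duality gives
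\[
H_{d-1}(A/A_{\sing})\simeq H_{d-1}(A,A_{\sing})\simeq H^1(A_{\reg}).
\]

As $A_{\sing}$ is connected, Proposition~\ref{prop:collapse} with $Z=A_{\sing}$ shows that the densities in~(ii) are dense in $\cD_\omega$. To see that they form a $G_\delta$ set, note that the potentials on a facet are uniformly Lipschitz. By uniqueness, $\phi$ therefore depends continuously on $f$ in the uniform norm modulo constants, and so does $\phi^c$. By Theorem~\ref{thm:known}(a), the point $\partial^c\phi(m)$ depends continuously on $f$ for each $m$. Thus $f\mapsto\delta_\phi(m,m')$ is an infimum of continuous functions, and its zero set is a $G_\delta$. In view of~\eqref{eq:chain}, it remains to intersect these zero sets over a countable dense set of pairs in $A_{\sing}$.
\end{proof}

In the Corollary, (a) implies~(b) by Theorem~A, (b) clearly implies~(c), and (c) implies~(a) by Theorem~B(ii).

\appendix
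\section{Functions with small dyadic differences}\label{app:lac}

\begin{lem}\label{lem:lac}
There is an absolute constant $\kappa<1$ with the following property. Let $\omega$ be a modulus violating~($\star$), let $\e>0$, and let $\delta=2^{-m}$ for an integer $m\ge1$. Then there is a smooth $\delta$-periodic function $h\colon\R\to[-\frac12,\frac12]$ such that $\int_0^1h=0$, $\int_0^1\sqrt{1+h}\le\kappa$, and
\[
|h(s+2^{-k})-h(s)|\le\e\omega(2^{-k})\quad\text{for all $s\in\R$ and all integers $k\ge0$}.
\]
\end{lem}

\begin{proof}
Put $\omega_j=\omega(2^{-j})$ and $a_j=\omega_j-\frac12\omega_{j-1}$. By concavity $a_j\ge0$, and telescoping gives $\sum_{j=1}^k2^ja_j\le2^k\omega_k$. The numbers $a_j-\frac12\omega_j=\frac12(\omega_j-\omega_{j-1})$ are absolutely summable, while $\sum\omega_j^2=\infty$. Hence $\sum a_j^2=\infty$, and we can choose $m'$ such that
\[
S(s)=\frac\e\pi\sum_{j=m}^{m'}a_j\sin(2\pi2^js)
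\]
satisfies $\int_0^1S^2\ge1$. The terms with $j\ge k$ have period $2^{-k}$, so
\[
|S(s+2^{-k})-S(s)|\le2\e\sum_{1\le j<k}a_j2^{j-k}\le2\e\omega_k.
\]
Take $h=\frac12\tanh S$. It satisfies the difference estimate, and it has mean zero because it is odd.

Zygmund's inequality for lacunary series~\cite[Chapter~V, \S8]{Zyg} gives $\int_0^1S^4\le C(\int_0^1S^2)^2$ with an absolute constant $C$. By the Paley--Zygmund inequality, $|S|\ge1/2$ on a subset of $[0,1]$ of measure at least $9/(16C)$. So $\int_0^1h^2$ is bounded below by a positive absolute constant. We conclude using $\sqrt{1+h}\le1+h/2-h^2/16$, which holds for $|h|\le1/2$.
\end{proof}

\begin{lem}\label{lem:wave}
Let $q\colon\R\to\R$ be continuous, and let $t>0$. Suppose $|q(s+2^{-j})-q(s)|\le b$ for all $s$ and all integers $j$ with $2^{-j}\le t$. If $\psi\in C_c^\infty(\R)$ has integral zero, then
\[
\Big|\int q(s-t\sigma)\psi(\sigma)\,d\sigma\Big|\le C_\psi b.
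\]
\end{lem}

\begin{proof}
Let $q_j$ be obtained by averaging $q$ over each dyadic interval of length $2^{-j}$, and let $j_0$ be the least $j$ with $2^{-j}\le t$. For $j\ge j_0$, adjacent values of $q_j$ differ by at most $b$. Write $q=q_{j_0}+\sum_{j\ge j_0}(q_{j+1}-q_j)$. The first term has oscillation at most $C_\psi b$ on the relevant interval, so it contributes at most $C_\psi b$. The function $q_{j+1}-q_j$ is bounded by $b/2$ and has mean zero on each dyadic interval of length $2^{-j}$. Since $\psi$ is Lipschitz, it contributes at most $C_\psi b\,2^{-j}/t$. Summing over $j\ge j_0$ proves the lemma.
\end{proof}

\end{document}
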